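\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\HF}{\mathrm{HF}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\ev}{ev}

\title{Isomorphisms of Ultraproducts of Finite Structures and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Continuum Hypothesis holds if and only if, for every ultrafilter $U$ on $\omega$, all infinite ultraproducts of finite linear orders modulo $U$ are isomorphic. If it fails, then there are also an infinite ultraproduct of prime fields over $\omega$ with no nontrivial automorphism, and an infinite ultraproduct of finite symmetric groups over $\omega$ with only inner automorphisms.
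\end{abstract}

\section{Introduction}

Can a single ultrafilter on $\omega$ give two infinite ultraproducts of finite linear orders that are not isomorphic? The question comes from work of Barto\v{s}ov\'a, D\v{z}amonja, Patel, and Scow \cite{BDPS}. Kowalczyk \cite{Kow} found such a pair in a model of ZF + DC, and left open whether one can exist in a model of ZFC. We prove in ZFC that such a pair exists exactly when the Continuum Hypothesis (CH) fails. We also prove that the failure of CH yields an infinite ultraproduct of finite fields which is \textit{rigid}, that is, has no nontrivial automorphism.

When CH fails, \textit{different} ultrafilters give non-isomorphic ultrapowers of a countable unstable structure, by work of Dow \cite{Dow} and Shelah \cite{ShC}. Farah and Shelah \cite{FS} showed that the number of isomorphism types is as large as possible. For a fixed ultrafilter, Jarden asked whether elementarily equivalent ultraproducts of finite fields can be non-isomorphic. Shelah \cite{Vive} answered this by adding $\aleph_3$ Cohen reals to a suitable ground model. His extension has an ultrafilter for which every isomorphism between ultraproducts of finite fields is \textit{internal}, meaning an ultraproduct of isomorphisms. L\"ucke and Thomas \cite{LT} deduced that consistently an infinite ultraproduct of finite symmetric groups has only inner automorphisms, and De Bondt and Thom \cite{DT} recently used Shelah's ultrafilter to do the same for a universal sofic group. Our constructions use no forcing, and assume nothing beyond $2^{\aleph_0}\geq\aleph_2$.

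For linear orders, we end-extend an ultrapower repeatedly and apply the results of Farah and Shelah to each new piece. Most of the paper is devoted to fields. There we place the ultraproducts inside a nonstandard model $W$ of a fragment of set theory. We arrange that every isomorphism between them has all of its $W$-countable pieces in $W$, and that $W$ believes such pieces to be internal.

\begin{thm}\label{main}
The following are equivalent, where all ultraproducts are over $\omega$:
\begin{enumerate}[{(1)}]
\item CH holds.
\item For every ultrafilter $U$, all infinite ultraproducts of finite linear orders modulo $U$ are isomorphic.
\item For every ultrafilter $U$, elementarily equivalent ultraproducts of finite fields modulo $U$ are isomorphic.
\item No infinite ultraproduct of finite prime fields is rigid.
\item Every infinite ultraproduct of finite symmetric groups has an outer automorphism.
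\end{enumerate}
More precisely, if CH fails, then:
\begin{enumerate}
\item[\rm(A)] For every complete, unstable, pseudofinite theory $T$ in a finite language, there is an ultrafilter $U$ on $\omega$ such that $2^{\aleph_0}$ pairwise non-isomorphic models of $T$ are ultraproducts of finite structures modulo $U$.
\item[\rm(B)] Every nonprincipal ultrafilter $D$ on $\omega$ is the first projection of an ultrafilter $U$ on $\omega\times\omega$ such that, for all sequences $(F_n)$ and $(F'_n)$ of finite fields, every isomorphism $\prod_{(n,m)}F_n/U\to\prod_{(n,m)}F'_n/U$ is internal.
\end{enumerate}
\end{thm}

\section{Background and Notation}

We write $\fc$ for $2^{\aleph_0}$ and $\HF$ for the hereditarily finite sets with the membership relation. Finite structures are regarded as elements of $\HF$. A set or structure in a nonstandard model is identified with the collection of its elements in that model. Given an ultrafilter $D$ on $\omega$ and $N\succ\HF^\omega/D$, the \textit{bounded part} $N^b$ consists of the $a\in N$ that belong, in $N$, to an element of $\HF^\omega/D$.

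Fix an ultrafilter on $[\fc]^{<\omega}$ containing each of the sets $\{d:\xi\in d\}$. For a structure $A$, let $A^\sharp$ be the part of the corresponding ultrapower represented by functions $d\mapsto a(d\cap s)$ with $s\subseteq\fc$ countable. These functions have countable range and are closed under Skolem functions. So \L o\'s's theorem holds for them, and $A\prec A^\sharp$. If $|A|\leq\fc$, then $|A^\sharp|\leq\fc$.

Let $V$ be a Ramsey ultrafilter on $\omega$. We list elements of $[\omega]^m$ in \textit{decreasing} order, $n_0>\dots>n_{m-1}$. The sets $[B]^m$ with $B\in V$ generate an ultrafilter $V^m$. It is the Fubini power of $V$ in which smaller entries are quantified first.

\begin{lem}\label{canon}
For every function $G$ on $[\omega]^m$ there are $B\in V$, $t\subseteq m$, and an injection $\sigma$ on $[B]^{|t|}$ such that $G(\bar n)=\sigma(\bar n\res t)$ on $[B]^m$. If $\sigma$ and $\sigma'$ are injections on $[B]^j$ and $[B]^{j'}$, then after shrinking $B$ within $V$ they are equal or have disjoint ranges.
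\end{lem}

\begin{proof}
Choose $B\in V$ on which the truth of $G(\bar n)=G(\bar n')$ depends only on the order pattern of $(\bar n,\bar n')$. The Erd\H{o}s--Rado canonical theorem \cite{ER} gives the first assertion on an infinite subset of $B$, and hence on $B$. For the second, treat the equation $\sigma(\bar n)=\sigma'(\bar n')$ in the same way. If it held for a pattern with $\bar n\neq\bar n'$, then varying an entry that occurs in only one of the tuples would contradict injectivity.
\end{proof}

For ultrafilters $p$ and $q_n$, the $p$-limit of the $q_n$ is $\{A:\{n:A\in q_n\}\in p\}$. Let $\cK$ be the least family of ultrafilters on $\omega$ that contains the principal ones and is closed under $V$-limits. By induction, $\cK$ is closed under images and under $p$-limits for $p\in\cK$. It contains every $V^m$, once tuples are coded by integers, and $|\cK|\leq\fc$.

Let $R(a,z)$ be the ring formula saying that $z-a$ is a square if $2\neq0$, and that $\exists w\,(z-a)(w^2+w)=1$ if $2=0$. For distinct elements $a_0,\dots,a_{m-1}$ of a finite field $F$ and any $I\subseteq m$, the Weil bounds give
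\begin{equation}\label{weil}
\frac{|\{z\in F:\forall i<m\ (R(a_i,z)\leftrightarrow i\in I)\}|}{|F|}=2^{-m}+O_m(|F|^{-1/2}).
\end{equation}
In odd characteristic one applies them to the quadratic character of products of the $z-a_i$ \cite{Weil}. In characteristic $2$ one applies them to the additive character of sums of the $1/(z-a_i)$ \cite{MM}. The independence property of pseudofinite fields is due to Duret \cite{Duret}, and its use in recovering isomorphisms comes from \cite{Vive}.

Some restriction on the sequences in (B) is unavoidable. Golshani and Shelah \cite[Section 2]{GS} construct models of $\neg$CH in which $\prod A_n/U\cong\prod B_n/U$ for every nonprincipal $U$, whenever the finite structures $A_n$ and $B_n$ are equivalent in Ehrenfeucht--Fra\"iss\'e games of length $k_n$ and $k_n\to\infty$. Their theorem is stated for all elementarily equivalent ultraproducts, assuming only $\limsup k_n=\infty$. In that generality it conflicts with Theorem \ref{main}, and the covering step of their proof fails. That step requires $\aleph_1$ slaloms $S$ with $|S(n)|\leq k_n$ such that every function $\eta$ is captured by one of them: for some $k$, we have $\eta(n)\in S(n)$ for all but finitely many $n$ with $k_n>k$. If $k_n$ takes every value infinitely often, then for each $k$ a slalom captures at most $k+1$ of the functions $n\mapsto x\res n$, $x\in2^\omega$. So $\fc$ slaloms are needed. This objection does not apply when $k_n\to\infty$.

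\section{Proof of the Main Theorem}

Under CH, an infinite ultraproduct of finite structures over $\omega$ is saturated of size $\aleph_1$. It is therefore determined by its theory and has $2^{\aleph_1}$ automorphisms \cite{CK}. Since infinite ultraproducts of finite linear orders are elementarily equivalent, (1) implies (2)--(5).

For the converses we assume $\fc\geq\aleph_2$. The first lemma turns a chain of models into an ultrafilter. Its use of independent families follows the method of \cite[Chapter VI, \S3]{ShC}.

\begin{lem}\label{realize}
Let $D$ be a nonprincipal ultrafilter on $\omega$. Let $N$ be the union of an elementary chain $(N_\alpha)_{\alpha<\omega_1}$ of models of size $\fc$, with $\HF^\omega/D\prec N_0$ and $N_\alpha\prec N_\alpha^\sharp\prec N_{\alpha+1}$. Then there is an ultrafilter $U$ on $\omega\times\omega$ with first projection $D$ such that $N^b$ and $(\HF^{\omega\times\omega}/U)^b$ are isomorphic over $\HF^\omega/D$.
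\end{lem}

\begin{proof}
For a Boolean algebra $B$ with Stone space $\mathrm{St}(B)$, let $C(B)$ be the set of locally constant functions $\omega\times\mathrm{St}(B)\to\HF$. It contains $\HF^\omega$, and a homomorphism $B\to B'$ induces a map $C(B)\to C(B')$. Call $\ev:C(B)\to N$ an \textit{evaluation} if it extends the quotient map $\HF^\omega\to\HF^\omega/D$, and $N\models\varphi(\ev\bar g)$ whenever $\HF\models\varphi(\bar g(x))$ at every point $x$. Each $g\in C(B)$ has finite range on each column, so evaluations take values in $N^b$.

For $\alpha\leq\omega_1$, let $B_\alpha$ be the regular open algebra of $\HF^{\fc\times\alpha}$, with $\HF$ discrete. A regular open set depends on countably many coordinates. Thus $|B_{\omega_1}|=\fc$ and $C(B_{\omega_1})=\bigcup_{\alpha<\omega_1}C(B_\alpha)$. By Sikorski's extension theorem, $B_\alpha$ is a retract of every later $B_\beta$.

We build increasing evaluations $\ev_\alpha:C(B_\alpha)\to N_{\alpha+1}$, starting with the quotient map. At each stage $\alpha>0$ we specify evaluations $\ev^d:C(B_\alpha)\to N_\alpha$ for $d\in[\fc]^{<\omega}$, and let $\ev_\alpha(g)\in N_\alpha^\sharp$ be the class of $d\mapsto\ev^d(g)$. At a limit $\alpha$, take $\alpha_k$ increasing to $\alpha$ and retractions $r_k:B_\alpha\to B_{\alpha_k}$. Put $\ev^d=\ev_{\alpha_k}\circ\, r_k$ for $k=|d\cap\omega|$.

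At stage $\alpha+1$, enumerate $N_{\alpha+1}^b$ as $(a_\xi)_{\xi<\fc}$, and choose nonempty $X_{\xi,n}\in\HF$ with $a_\xi\in[n\mapsto X_{\xi,n}]_D$. Fix a retraction $r:B_{\alpha+1}\to B_\alpha$. For $v\in\HF^d$, let $\rho_v:B_{\alpha+1}\to B_\alpha$ be the homomorphism that substitutes $v$ for the coordinates in $d\times\{\alpha\}$ and then applies $r$. Given $g\in C(B_{\alpha+1})$, define $g^d\in C(B_\alpha)$ by letting $g^d(n,x)$ be the finite function $v\mapsto(\rho_vg)(n,x)$ on $\prod_{\xi\in d}X_{\xi,n}$. Set
\[
\ev^d(g)=\ev_\alpha(g^d)\big((a_\xi)_{\xi\in d}\big).
\]
This is an evaluation extending $\ev_\alpha$. If $s$ is the countable set of $\xi$ such that $g$ depends on $(\xi,\alpha)$, then $\ev^d(g)=\ev^{d\cap s}(g)$, so $\ev_{\alpha+1}$ is well defined. Consider the $g$ which, in column $n$, equals the coordinate $(\xi,\alpha)$ when that lies in $X_{\xi,n}$, and equals $\emptyset$ otherwise. It has $\ev^d(g)=a_\xi$ whenever $\xi\in d$. So the range of $\ev_{\alpha+1}$ includes $N^b_{\alpha+1}$.

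The union of the $\ev_\alpha$ maps onto $N^b$. Since $\mathcal P(\omega)$ has a free subalgebra on $\fc$ generators, Sikorski's theorem gives a surjection $\mathcal P(\omega)\to B_{\omega_1}$. Finite partitions lift along it, so we obtain an evaluation $\ev$ of $C(\mathcal P(\omega))$ onto $N^b$. The domain of $\ev$ consists of the functions $\omega\times\omega\to\HF$ with finite range on each column. Now $U=\{X:\ev(1_X)=1\}$ is an ultrafilter projecting to $D$, and $N\models\varphi(\ev\bar g)$ exactly when the truth set of $\varphi(\bar g)$ is in $U$. Hence $\ev$ induces the required isomorphism.
\end{proof}

A \textit{$\varphi$-chain} of type $I$ is a sequence $(\bar a_i)_{i\in I}$ with $\varphi(\bar a_i,\bar a_j)\wedge\neg\varphi(\bar a_j,\bar a_i)$ for $i<j$. It is \textit{skeleton-like} if for every tuple $\bar b$ there is a countable $J\subseteq I$ such that the truth values of $\varphi(\bar a_i,\bar b)$ and $\varphi(\bar b,\bar a_i)$ are constant on every interval disjoint from $J$. In \cite{FS} this is called weakly $(\aleph_1,\varphi)$-skeleton like. We use the two steps in the proof of \cite[Theorem 5.1]{FS}.

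\begin{thm}[Farah, Shelah {\cite[\S\S2--5]{FS}}]\label{fs}
Assume $\fc\geq\aleph_2$, and fix a formula $\varphi$ in a countable language.
\begin{enumerate}[{(i)}]
\item Suppose each finite structure $A_n$ has a $\varphi$-chain of length $n$. Then for every linear order $I$ of size $\fc$, some nonprincipal ultraproduct of the $A_n$ has a skeleton-like $\varphi$-chain of type $I$.
\item Suppose a class of structures of size $\fc$ has, for every linear order $I$ of size $\fc$, a member with a skeleton-like $\varphi$-chain of type $I$. Then it has $2^{\fc}$ pairwise non-isomorphic members.
\end{enumerate}
\end{thm}

\begin{thm}\label{A}
Statement {\rm(A)} holds.
\end{thm}

\begin{proof}
Let $\varphi$ have the order property in $T$. Choose finite structures $A_n$ that satisfy the first $n$ sentences of $T$ and have $\varphi$-chains of length $n$. For a structure $A$, let $A^\infty$ be the result of iterating $\sharp$ for $\omega_1$ steps, taking unions at limits.

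Given ultrafilters $(D_\eta)_{\eta<\xi}$ on $\omega$, let $I_\xi(A)$ be the iterated ultrapower of $A$ with finite supports. It consists of the functions $\omega^s\to A$ for finite $s\subseteq\xi$, modulo the Fubini product in which smaller indices are quantified first. We choose nonprincipal $D_\xi$ for $\xi<\fc$ recursively so that the following models of $T$ are pairwise non-isomorphic:
\[
L_\xi=\Big(I_\xi\big(\textstyle\prod_nA_n/D_\xi\big)\Big)^\infty.
\]
To see that this is possible, note that a tuple in $I_\xi(A)$ or $A^\sharp$ is represented by a function with countable range. Taking the union of the sets $J$ for its values shows that skeleton-like chains in $A$ stay skeleton-like. The same is then true in $(I_\xi(A))^\infty$. By Theorem \ref{fs}, there are $2^{\fc}$ possibilities for $L_\xi$ as $D_\xi$ varies, and we choose a new one.

Let $D=D_{\fc}$ be any nonprincipal ultrafilter, and let $N_0=I_{\fc+1}(\HF)$. The functions of the last coordinate form a copy of $\HF^\omega/D$. Let $a_\xi\in N_0$ be represented by $n\mapsto A_n$ in coordinate $\xi$. A function into a finite set is constant modulo an ultrafilter, so coordinates after $\xi$ add no elements to $a_\xi$. Thus $a_\xi$ is the structure $I_\xi(\prod_nA_n/D_\xi)$ in $N_0$, and it is $L_\xi$ in $N=N_0^\infty$.

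Finally, $a_\xi$ belongs to $[n\mapsto\{A_0,\dots,A_n\}]_D$, so it lies in $N^b$. By Lemma \ref{realize}, all the $L_\xi$ are ultraproducts of structures from the list $(A_n)$ modulo one ultrafilter on $\omega\times\omega$.
\end{proof}

To prove (B), we first construct a model $M$ under CH. This construction will later be carried out in $L$. Fix a Ramsey ultrafilter $V$, a countable $M_0\succ\HF$, and a nonstandard integer $e_0$ of $M_0$. Let $e=e_0!$. Call a field $F\in M_0$ \textit{large} if its order is nonstandard and at most $e_0$. For each large $F$, fix in $M_0$ a map $z_F:e\to F$ with fibers of equal size. For $M\succ M_0$, we write $F^M$ for the field of elements of $F$ in $M$. We write $\cK(F)$ for the set of ultrafilters on $F^M$ that are images of members of $\cK$.

\begin{thm}[CH]\label{M}
There is $M\succ M_0$ of size at most $\aleph_1$ with the following properties, for all large fields $F$ and $F'$.
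\begin{enumerate}[{(a)}]
\item If $Q'\subseteq Q\subseteq\cK(F)$ are finite, there is $z\in F^M$ such that
\[
Q'=\{q\in Q:\{a:R(a,z)\}\in q\}.
\]
\item Let $\Gamma$ be a countable field with $F^{M_0}\subseteq\Gamma\subseteq F^M$, and let $\theta:\Gamma\to F'^M$ be an embedding. Suppose that for every $z'\in F'^M$ there is $z\in F^M$ with $R(a,z)\leftrightarrow R(\theta a,z')$ for all $a\in\Gamma$. Then $\theta$ extends to a field embedding $F\to F'$ that belongs to $M$.
\end{enumerate}
\end{thm}

We obtain $M$ by adjoining random elements. If $Y\subseteq X$ in a model of the theory of $\HF$, and the ambient set $X$ is understood, let $\mu(Y)$ be the standard part of $|Y|/|X|$. A \textit{$k$-test} over such a model is a sequence $(Y_j)_{j<\omega}$ of its subsets of $e^k$ with $\sum_j\mu(Y_j)<\infty$. A tuple \textit{passes} the test if it lies in only finitely many $Y_j$.

\begin{lem}[CH]\label{chain}
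There are a continuous elementary chain $(M_\ell)_{\ell<\omega_1}$ of countable models, elements $y_\ell<e$, and increasing countable $P_\ell\prec H(\omega_2)$ whose union includes $H(\omega_1)$, such that:
\begin{enumerate}[{(i)}]
\item $M_\ell\in P_\ell$, and every element of $M_{\ell+1}$ is $t(y_\ell)$ for a function $t\in M_\ell$;
\item $y_\ell$ passes every $1$-test over $M_\ell$ that belongs to $P_\ell$;
\item $M=\bigcup_\ell M_\ell$ satisfies Theorem \ref{M}(a).
\end{enumerate}
\end{lem}

\begin{proof}
Take the universes of the $M_\ell$ to be countable ordinals. An instance of (a) is specified by a field, finitely many members of $\cK$ and functions $\omega\to\omega_1$, and a finite pattern. There are $\aleph_1$ such specifications, and we list each of them cofinally often.

At stage $\ell$, choose $P_\ell$ to include the earlier ones and to contain $M_\ell$ and the $\ell$th member of $H(\omega_1)$. The measure $\mu$ induces a probability measure on the Stone space of the algebra of subsets of $e$ in $M_\ell$. By the Borel--Cantelli lemma, almost every ultrafilter $r$ in this space contains only finitely many terms of each $1$-test in $P_\ell$. We let $M_{\ell+1}$ be the ultrapower of $M_\ell$ by such an $r$, formed with functions in $M_\ell$, and let $y_\ell$ be the class of the identity.

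Suppose the current specification gives distinct ultrafilters $q_1,\dots,q_m$ on $F^{M_\ell}$. Sending a set to its pattern of membership in the $q_i$ is a homomorphism of $(\mathcal P(F^{M_\ell}),\triangle)$ onto $(\mathbb Z/2)^m$. Its finitely many fibers are translates of each other, so none is Haar null. By \eqref{weil}, the continuous map
\[
r\mapsto\{a\in F^{M_\ell}:\{v<e:R(a,z_F(v))\}\in r\}
\]
sends $\mu$ to Haar measure. The image of a conull Borel set is thus conull, and meets every fiber. So we can choose $r$ such that $z_F(y_\ell)$ realizes the specified pattern.
\end{proof}

\begin{lem}\label{random}
If $\ell\leq\ell_1<\dots<\ell_k$, then $(y_{\ell_1},\dots,y_{\ell_k})$ passes every $k$-test over $M_\ell$ in $P_\ell$. Consequently, if $X\in M_0$ is nonempty and $Y\in M$ is a subset of $X$ that contains every element of $X$ in $M_0$, then $\mu(Y)=1$.
\end{lem}

\begin{proof}
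The first assertion is the usual Fubini argument for random reals, by induction on $k$. The case $k=1$ holds by construction. For $k>1$, work in $P_\ell$ and choose $j_0<j_1<\cdots$ with $\sum_{j\geq j_m}\mu(Y_j)<4^{-m}$. Let $Y'_m$ be the set of $\bar v\in e^{k-1}$ for which the densities of the sections $Y_j(\bar v)$, $j_m\leq j<j_{m+1}$, sum to more than $2^{-m}$. Then $\mu(Y'_m)\leq2^{-m}$, so $(y_{\ell_1},\dots,y_{\ell_{k-1}})$ passes $(Y'_m)$. The sections at this tuple therefore form a $1$-test over $M_{\ell_k}$. This test is in $P_{\ell_k}$, so $y_{\ell_k}$ passes it.

For the second assertion, suppose $|Y|\leq\rho|X|$ for a rational $\rho<1$. Write $Y=t(\bar y)$, where $\bar y$ is a tuple as above and $t\in M_0$ maps $e^k$ to subsets of $X$ of size at most $\rho|X|$. Start with $Y_0=e^k$. By averaging in $M_0$, choose $a_j\in X$ such that $Y_{j+1}=\{\bar v\in Y_j:a_j\in t(\bar v)\}$ has size at most $\rho|Y_j|$. Making these choices in $P_0$ gives a test that $\bar y$ fails.
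\end{proof}

\begin{lem}\label{lift}
$M$ satisfies Theorem \ref{M}(b).
\end{lem}

\begin{proof}
Choose $\ell$ with $\theta\in P_\ell$ and $\Gamma\cup\theta[\Gamma]\subseteq M_\ell$, and apply the hypothesis to $z'=z_{F'}(y_\ell)$. Write the resulting $z$ as $t(\bar y)$, where $\bar y=(y_{\ell_1},\dots,y_{\ell_k})$, $\ell=\ell_1<\dots<\ell_k$, and $t:e^k\to F$ is in $M_\ell$. For $a\in\Gamma$, the tuple $\bar y$ belongs to
\[
Y_a=\{\bar v\in e^k:R(a,t(\bar v))\leftrightarrow R(\theta a,z_{F'}(v_1))\}.
\]
Let $\varepsilon$ be the infimum of the measures of finite intersections of these sets. If $\varepsilon=0$, then $P_\ell$ contains a test that $\bar y$ fails. So $\varepsilon>0$, and some finite intersection $X$ has $\mu(X)<1.01\varepsilon$. Then $\mu(X\setminus Y_a)<0.01\mu(X)$ for all $a\in\Gamma$.

In $M_\ell$, define $f:F\to F'$ by letting $f(a)$ be an element $b$ that minimizes the number of $\bar v\in X$ at which $R(a,t(\bar v))$ and $R(b,z_{F'}(v_1))$ disagree. Let $\chi_b(\bar v)=\pm1$ according to whether $R(b,z_{F'}(v_1))$ holds. For $a\in\Gamma$ we have
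\[
\int_X\chi_{f(a)}\chi_{\theta(a)}\,d\mu\geq0.96\,\mu(X).
\]
By \eqref{weil}, the products $\chi_b\chi_{b'}$, indexed by two-element sets $\{b,b'\}$, are orthonormal. Bessel's inequality shows that only finitely many of them satisfy this bound. Since $\theta$ is injective, $f(a)=\theta(a)$ for all but finitely many $a\in\Gamma$. After changing finitely many values, $f$ extends $\theta$.

By Lemma \ref{random}, $f$ respects addition and multiplication on a set of pairs of measure $1$. We now use the linearity test of Blum, Luby, and Rubinfeld \cite{BLR}: if a map between finite abelian groups is additive on all but a fraction $\delta<1/6$ of pairs, then it agrees with a homomorphism on all but a fraction $2\delta$ of points. This gives an additive $\sigma\in M$ that equals $f$ on a set of measure $1$.

The biadditive map $\sigma(ab)-\sigma(a)\sigma(b)$ vanishes on a set of measure $1$. A nonzero biadditive map is nonzero on at least a quarter of all pairs, so $\sigma$ is multiplicative. For $a\in\Gamma$, Lemma \ref{random} also gives $f(a+x)=\theta(a)+f(x)$ for almost all $x$, whence $\sigma(a)=\theta(a)$. In particular $\sigma(1)=1$, so $\sigma$ is an embedding.
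\end{proof}

Theorem \ref{M} follows from Lemmas \ref{chain} and \ref{lift}. Apply it in $L$, and let $\fA$ be $L_{\omega_4^L}$ with constants for $V$, $M_0$, $e_0$, and $M$. This structure satisfies ZFC without the power set axiom, has definable Skolem functions, and satisfies Lemma \ref{canon} and the conclusion of Theorem \ref{M}.

We return to the assumption $\fc\geq\aleph_2$ and build a model $W\equiv\fA$ as the union of a chain $(W^\gamma)_{\gamma<\omega_2}$. For objects of $W$, the words \textit{finite} and \textit{countable} are meant in the sense of $W$, and a \textit{standard} integer is an actual one. We write $u\equiv_\gamma v$ if $u$ and $v$ belong to the same sets from $W^\gamma$. An element \textit{realizes} an ultrafilter $p\in W^\gamma$ over $W^\gamma$ if it belongs to every member of $p$ that lies in $W^\gamma$.

\begin{thm}\label{W}
Let $D$ be a nonprincipal ultrafilter on $\omega$. There is an elementary chain $(W^\gamma)_{\gamma<\omega_2}$ with union $W\equiv\fA$, continuous at ordinals of cofinality $\omega_1$, with the following properties.
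\begin{enumerate}
\item[\rm(W1)] Each $\omega^{W^\gamma}$ is a proper initial segment of $\omega^W$.
\item[\rm(W2)] For every $\gamma$, each element of $W$ has the form $G(w)$, where $G\in W^\gamma$ is a function on $\omega$ and $w$ realizes some $p\in\cK^{W^\gamma}$ over $W^\gamma$.
\item[\rm(W3)] Let $\gamma$ be a successor. For each $m\in\omega^{W^\gamma}$, the ultrafilter $V^m$ is realized over $W^\gamma$. For each $v\in W\setminus W^\gamma$ there is $v'\neq v$ with $v'\equiv_\gamma v$, and with $v'<v$ if $v$ is an integer.
\item[\rm(W4)] There are a family $\cY$ of subsets of $W$ and, for each $Y\in\cY$, a finite sequence $E_Y\in W$ of finite sets. We have $Y\subseteq E_Y(0)$, and any two distinct elements of $Y$ are separated by $E_Y(k)$ for some standard $k$. Each $W^\gamma$ is a directed union of at most $\aleph_1$ sets $Y\in\cY$ with $E_Y\in W^\gamma$.
\item[\rm(W5)] For each $Y\in\cY$ there is an integer $h_Y\geq2$ coding $(E_Y(k)\cap\omega)_k$ such that, for stationarily many $\delta$ of cofinality $\omega_1$, we have $h_Y\in W^\delta$ and $W^{\delta+1}=\{G(x):G\in W^\delta\}$ for some $x$ realizing $V^{h_Y}$ over $W^\delta$.
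\item[\rm(W6)] $\HF^\omega/D\prec M_0^{W^0}$, and $W$ regards each nonstandard integer of $\HF^\omega/D$ as a nonstandard integer of $M_0$ below $e_0$. Moreover, $M^W$ is the union of a chain as in Lemma \ref{realize}.
\end{enumerate}
\end{thm}

The proof starts with an iteration of definable ultrapowers, in the manner of Gaifman (see \cite{KS}). Given $\fM\equiv\fA$ and $m\in\omega^{\fM}$, form the ultrapower of $\fM$ by $V^m$ using functions in $\fM$. Restriction to initial coordinates makes these ultrapowers a directed system. Let $\fM^+$ be its limit. It is an elementary extension of $\fM$ whose integers end-extend those of $\fM$. The identity on $[\omega]^m$ represents a decreasing tuple $x\res m=(x_0,\dots,x_{m-1})$.

Let $\fB_0=\fA$ and $\fB_{\gamma+1}=\fB_\gamma^+$, take unions at limits, and put $\fB=\fB_{\omega_2}$. Denote the tuples added at step $\gamma$ by $x_\gamma\res m$. For a function $s:\omega_2\to\omega^{\fB}$ with finitely many nonzero values, let $\fB_s$ be the Skolem hull of $\fA$ and the tuples $x_\gamma\res s(\gamma)$. Let $s\res\gamma$ agree with $s$ below $\gamma$ and vanish elsewhere. Call $s$ a \textit{support} if $s(\gamma)\in\fB_{s\res\gamma}$ for all $\gamma$.

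If $s$ is a support and $s\leq s'$ pointwise, then $\fB_{s\res\gamma}\subseteq\fB_{s'\res\gamma}$ by induction on $\gamma$. In particular, the maximum of two supports is a support.

\begin{lem}\label{support}
Let $s$ be a support and $\gamma<\omega_2$. There are $p\in\cK^{\fB_{s\res\gamma}}$ and $w\in\fB_s$ realizing $p$ over $\fB_\gamma$, such that every element of $\fB_s$ is $G(w)$ for some $G\in\fB_{s\res\gamma}$. Moreover, $\fB_s\cap\fB_\gamma=\fB_{s\res\gamma}$.
\end{lem}

\begin{proof}
Use induction on the number of $\beta\geq\gamma$ with $s(\beta)\neq0$. If there are none, take $w=0$. Otherwise let $\beta$ be the last one, and take $w$ and $p$ for $s\res\beta$. Write $s(\beta)=m(w)$, where $m:\omega\to\omega$ is in $\fB_{s\res\gamma}$. The integer coding $(w,x_\beta\res m(w))$ generates $\fB_s$ over $\fB_{s\res\gamma}$. Over $\fB_\gamma$ it realizes the $p$-limit of the ultrafilters $q_i$, where $q_i$ is the image of $V^{m(i)}$ under the map sending $\bar n$ to the code of $(i,\bar n)$. This limit is in $\cK^{\fB_{s\res\gamma}}$.

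If $G(w)\in\fB_\gamma$, then $G(w)$ is the value that $G$ takes on a set in $p$, so it belongs to $\fB_{s\res\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{W}]
For each $\gamma<\omega_2$, choose a cofinal family $\cZ_\gamma\subseteq[\gamma]^{\leq\omega}$ of size at most $\aleph_1$, and let $\cZ=\bigcup_\gamma\cZ_\gamma$. For $\alpha<\omega_1$ and $Z\in\cZ$, choose pairwise disjoint stationary sets $S_{\alpha,Z}\subseteq\omega_2$ consisting of ordinals of cofinality $\omega_1$ above $Z$. Call the ordinals in these sets \textit{marked}.

We construct a continuous elementary chain $(H_\alpha)_{\alpha<\omega_1}$ of models of size $\fc$. For a large regular $\lambda$, take an elementary submodel of $H(\lambda)$ of size $\fc$ that contains the iteration above, every ordinal $\leq\omega_2$, and every $Z\in\cZ$. This uses $\fc\geq\aleph_2$. Let $H_0$ be an elementary extension of it with $\HF^\omega/D\prec M_0^{H_0}$, in which nonstandard integers are placed as in (W6). Such an extension exists by compactness. Indeed, a formula true of a tuple from $\HF^\omega/D$ has solutions in $\HF$ in which the nonstandard integers of the tuple are replaced by arbitrarily large integers. By overspill, it has a solution in $M_0$ in which they are nonstandard and below $e_0$.

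Suppose that $H_\alpha$ is defined, together with integers $h_{\beta,Z}$ of $\fB^{H_\alpha}$ for $\beta<\alpha$ and $Z\in\cZ$. Call $s\in H_\alpha$ \textit{$(\alpha,Z)$-admissible} if $H_\alpha$ regards it as a support vanishing outside $Z$, and for all $\beta$, $Z'$, and $\delta\in Z\cap S_{\beta,Z'}$,
\[
s(\delta)\leq h_{\beta,Z'}\ \text{ if }\beta<\alpha,\qquad s(\delta)=0\ \text{ if }\beta\geq\alpha.
\]
Let $W_{\alpha,Z}$ be the union of the $\fB_s^{H_\alpha}$ over these $s$. The union is directed, so it is an elementary submodel of $\fB^{H_\alpha}$.

As $|W_{\alpha,Z}|\leq\fc$, we can assign to its elements $b$ distinct sets $r_b\subseteq\omega$ with $0\in r_b$. Consider the type in variables $s,E$ over $H_\alpha$ which says that $s$ satisfies the conditions for $(\alpha,Z)$-admissibility, that $E\in\fB_s$ is a finite sequence of finite sets in the sense of $\fB$, and that
\[
b\in E(k)\iff k\in r_b\qquad(b\in W_{\alpha,Z},\ k<\omega),
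\]
where each $E(k)$ is required to be defined. By directedness this type is finitely satisfiable. Let $H_{\alpha+1}\succ H_\alpha^\sharp$ have size $\fc$ and realize these types for all $Z$. Denote the resulting sequences by $E_{\alpha,Z}$. They lie in $W_{\alpha+1,Z}$, and we let $h_{\alpha,Z}\geq2$ be an integer definable from $E_{\alpha,Z}$ that codes $(E_{\alpha,Z}(k)\cap\omega)_k$.

Let $H=\bigcup_\alpha H_\alpha$, and write $h_\delta=h_{\alpha,Z}$ for $\delta\in S_{\alpha,Z}$. A support in $H$ is admissible for some $(\alpha,Z)$ exactly when it vanishes outside some $Z\in\cZ$ and satisfies $s(\delta)\leq h_\delta$ at all marked $\delta$. Put
\[
W=\bigcup_{\alpha,Z}W_{\alpha,Z}=\bigcup_{s\text{ admissible}}\fB_s^H,\qquad W^\gamma=W\cap\fB_\gamma^H.
\]
Lemma \ref{support} holds in $H$. It gives (W2), and shows that $W^\gamma$ is the directed union of the $W_{\alpha,Z}$ with $Z\in\cZ_\gamma$. This yields elementarity and continuity of the chain, as well as (W4) with $\cY=\{W_{\alpha,Z}\}_{\alpha,Z}$.

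If $\gamma$ is unmarked, then $x_\gamma\res m\in W$ for every $m\in\omega^{W^\gamma}$. If $\delta$ is marked, then the admissible values of $s(\delta)$ are those up to $h_\delta\in W^\delta$, so $W^{\delta+1}$ is generated over $W^\delta$ by $x_\delta\res h_\delta$. This proves (W1), (W5), and the first part of (W3).

For the second part of (W3), let $v\in\fB_s^H\setminus W^\gamma$ with $s$ admissible. In $H$, let $\beta\geq\gamma$ be such that $v\in\fB_{\beta+1}\setminus\fB_\beta$. By Lemma \ref{support}, $v=G(x_\beta\res m)$, where $m=s(\beta)$ and $G\in\fB_{s\res\beta}$. The function $G$ is not constant on any set in $V^m$.

Suppose first that $\beta$ is not a marked ordinal; this includes the case that $\beta$ is nonstandard. Doubling $s(\beta)$ preserves admissibility, so $W$ contains
\[
v'=G(x_{\beta,m},\dots,x_{\beta,2m-1}).
\]
Both halves of $x_\beta\res 2m$ realize $V^m$, so $v'\equiv_\gamma v$. The lower half is quantified first in $V^{2m}$. Hence $v'\neq v$, and $v'<v$ if they are integers.

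If $\beta$ is marked, then $\beta>\gamma$, and there is a successor $\eta$ between them with $G,m\in W^\eta$. Take $v'=G(x_\eta\res m)$. Then $v'\equiv_\gamma v$, and the other requirements hold because $v'\in W^\beta$ and $v\notin W^\beta$.

For (W6), let $W_\alpha=\bigcup_ZW_{\alpha,Z}$ and $N_\alpha=M^{W_\alpha}$. An element of $N_\alpha^\sharp$ is represented by a function with countably many values. For a single $Z$, choose an $(\alpha,Z)$-admissible support for each value. By \L o\'s's theorem, these supports represent an $(\alpha+1,Z)$-admissible $s\in H_\alpha^\sharp$, and the given element lies in $\fB_s$. Thus $N_\alpha^\sharp\prec N_{\alpha+1}$.
\end{proof}

Fix $W$ as in Theorem \ref{W} and large fields $F,F'\in M_0^{W^0}$. Let $K$ and $K'$ be the fields $F^M$ and $F'^M$ as computed in $W$. Let $\Phi:K\to K'$ be any isomorphism, not assumed to belong to $W$. By symmetry, the next four lemmas also apply to $\Phi^{-1}$.

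\begin{lem}\label{continuous}
For every $\gamma<\omega_2$ there is $\gamma'<\omega_2$ such that $u\equiv_{\gamma'}v$ implies $\Phi u\equiv_\gamma\Phi v$ for all $u,v\in K$, and $\Phi[K\cap W^\gamma]\subseteq W^{\gamma'}$.
\end{lem}

\begin{proof}
Suppose that for every $\xi<\omega_2$ there are $u_\xi\equiv_\xi v_\xi$ with $\Phi u_\xi\not\equiv_\gamma\Phi v_\xi$. By (W2), these two images realize distinct ultrafilters $q_\xi,q'_\xi\in\cK(F')^{W^\gamma}$ over $W^\gamma$. By (W4), there are $E=E_Y\in W^\gamma$ and a standard $k$ such that, for $\aleph_2$ many $\xi$, both ultrafilters are in $E(0)$ and exactly one is in $E(k)$.

Apply Theorem \ref{M}(a) in $W^\gamma$ to $Q=E(0)\cap\cK(F')$ and $Q'=Q\cap E(k)$. We get $z\in K'\cap W^\gamma$ such that $R(\Phi u_\xi,z)$ and $R(\Phi v_\xi,z)$ disagree for all these $\xi$. Then $R(u_\xi,\Phi^{-1}z)$ and $R(v_\xi,\Phi^{-1}z)$ disagree. This contradicts $u_\xi\equiv_\xi v_\xi$ once $\Phi^{-1}z\in W^\xi$.

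Now choose a successor $\gamma'$ for which the first assertion holds for both $\Phi$ and $\Phi^{-1}$. An element $a\in K\cap W^\gamma$ is alone in its $\equiv_\gamma$-class, so $\Phi a$ is alone in its $\equiv_{\gamma'}$-class. By (W3), $\Phi a\in W^{\gamma'}$.
\end{proof}

Fix $g\in W^0$ which is a primitive root of $F$ in $M_0$. Since $F$ is large, $W$ regards $g$ as an element of $K$ of infinite multiplicative order.

\begin{lem}\label{finite}
For each standard $k$, $\Phi$ maps finite subsets of $K^k$ in $W$ onto finite subsets of $K'^k$ in $W$.
\end{lem}

\begin{proof}
Let $S=\{a_j:j<n\}\subseteq K$ be finite. Choose a successor $\gamma$ such that the enumeration of $S$ is in $W^\gamma$, and $u\equiv_\gamma v$ implies $\Phi u\equiv_0\Phi v$. Let $(x_i)_{i<2n}$ realize $V^{2n}$ over $W^\gamma$, and compute in $W$
\[
u=\sum_{j<n}a_jg^{x_{2j}},\qquad v=\sum_{j<n}g^{x_{2j}}.
\]
Let $u_j$ and $v_j$ result from replacing $x_{2j}$ by $x_{2j+1}$. Every $j<n$ is in $W^\gamma$, and each of the subsequences used realizes $V^n$ over $W^\gamma$. Hence $u_j\equiv_\gamma u$ and $v_j\equiv_\gamma v$. Also
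\[
a_j=\frac{u_j-u}{v_j-v}.
\]
By (W2), some countable subfield $C\in W^0$ of $K'$ contains $\Phi u$ and $\Phi v$. It then contains every $\Phi u_j$ and $\Phi v_j$, so $\Phi[S]\subseteq C$. By Lemma \ref{continuous}, $\Phi[S]$ is also contained in some $W^{\gamma'}$. Take an enumeration of $C$ in $W^0$ and an integer $m$ above $\omega^{W^{\gamma'}}$. The first $m$ terms of the enumeration form a finite set $T\supseteq\Phi[S]$.

In the same way, $\Phi^{-1}[T]$ is contained in a finite set $S'\subseteq K$. Theorem \ref{M}(a), applied to principal ultrafilters, gives $z$ with $S=\{a\in S':R(a,z)\}$. So $\Phi[S]=\{b\in T:R(b,\Phi z)\}$ is a finite set in $W$.

Now let $S\subseteq X^k$ with $X\subseteq K$ finite. Since $K$ is infinite in $W$, there is $a\in K$ such that $\bar b\mapsto\sum_{i<k}b_ia^i$ is injective on $X^k$. Let $S^*$ be the image of $S$. Then $\Phi[S]$ is the set of $\bar b\in\Phi[X]^k$ with $\sum_{i<k}b_i(\Phi a)^i\in\Phi[S^*]$, which is a finite set in $W$.
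\end{proof}

\begin{lem}\label{sequences}
If $(a_i)_{i<n}\in W$ is a finite sequence in $K$, then $(\Phi a_i)_{i<n}\in W$.
\end{lem}

\begin{proof}
By Lemma \ref{finite}, $\Phi$ and $\Phi^{-1}$ preserve finite relations, and in particular bijections between finite relations. So $\Psi(|S|)=|\Phi[S]|$ defines a permutation $\Psi$ of $\omega^W$. Considering disjoint unions and products shows that $\Psi$ is an automorphism of $(\omega^W,+,\cdot)$. We will show that it is the identity.

The element $g'=\Phi g$ has infinite order in $W$, since otherwise the group it generates would pull back to a finite group containing $g$. For $n>0$, the finite set $T=\Phi[\{g^i:i<n\}]$ satisfies $T\setminus g'T=\{1\}$ and $g'T\setminus T=\{\Phi(g^n)\}$. So $T=\{g'^i:i<|T|\}$, and
\begin{equation}\label{powers}
\Phi(g^n)=g'^{\,\Psi(n)}.
\end{equation}

Fix $Y\in\cY$ and let $h=h_Y$. Choose $\delta$ and $x$ as in (W5), such that $g'\in W^\delta$ and $\delta$ is closed under the maps $\gamma\mapsto\gamma'$ of Lemma \ref{continuous} for $\Phi$ and $\Phi^{-1}$. By continuity at $\delta$, both $\Phi$ and $\Phi^{-1}$ preserve $\equiv_\delta$. The maps $n\mapsto g^n$ and $n\mapsto g'^n$ are injections in $W^\delta$. So by \eqref{powers}, $\Psi$ permutes the $\equiv_\delta$-classes of integers.

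Let $X$ be such a class, and suppose it meets $W^{\delta+1}$. By Lemma \ref{canon} in $W^\delta$, any member of $X\cap W^{\delta+1}$ has the form $\sigma(x\res t)$, with $t\subseteq h$ and $\sigma\in W^\delta$ injective on some $[B]^j$, $j=|t|$. The injections for two such members cannot have disjoint ranges after shrinking $B$, because the members are $\equiv_\delta$-equivalent. So we may take them to be equal. Conversely, all subsequences of $x$ of length $j$ realize $V^j$. Therefore
\[
X\cap W^{\delta+1}=\{\sigma(x\res t):t\subseteq h,\ |t|=j\},
\]
a finite set of size $\binom hj$.

For every class $X$, the set $X\cap W^{\delta+1}$ is an initial segment of $X$ by (W1), and the rest of $X$ has no least element by (W3). Hence $X\cap W^{\delta+1}$ is the largest initial segment of $X$ that is a finite set in $W$. Call its size $\nu(X)$. This description shows that $\nu(\Psi[X])=\Psi(\nu(X))$.

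The class of $x_0$ has $\nu=h$. So $\Psi(h)$ is either $0$ or some $\binom hj$. Since $\Psi(h)\geq2$, it follows that $\Psi(h)\geq h$. Likewise $\Psi^{-1}(h)\geq h$, so $\Psi(h)=h$.

Given $n\in\omega^W$, choose $Y\in\cY$ containing $n$ and $\Psi(n)$. As $\Psi$ fixes $h_Y$ and the standard integers, $n$ and $\Psi(n)$ belong to the same sets $E_Y(k)$ for standard $k$. By (W4), $\Psi(n)=n$. Thus $\Phi$ maps the finite relation $\{(g^i,a_i):i<n\}$ onto $\{(g'^i,\Phi a_i):i<n\}$. The latter is in $W$ by Lemma \ref{finite}, and the conclusion follows.
\end{proof}

The next proof is the pressing down argument used by Schmerl to construct rather classless models (see \cite[Chapter 2]{KS}).

\begin{lem}\label{countable}
If $\Gamma\in W$ is a countable subset of $K$, then $\Phi\res\Gamma\in W$.
\end{lem}

\begin{proof}
Let $c\in W$ enumerate $\Gamma$, and let $f=\Phi\circ c$. Every $f\res n$ is in $W$ by Lemma \ref{sequences}. By Lemma \ref{continuous}, $f$ maps $\omega^{W^\delta}$ into $W^\delta$ for all $\delta$ of cofinality $\omega_1$ in some club.

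For such a $\delta$, take $n$ above $\omega^{W^\delta}$, and write $f\res n=G(w)$ with $G,p\in W^\delta$ as in (W2). In $W^\delta$, let $f_\delta(k)$ be the value of $G(i)(k)$ for $p$-almost all $i$ if there is one, and $0$ otherwise. Then $f_\delta$ agrees with $f$ on $\omega^{W^\delta}$.

By continuity and Fodor's lemma, there is a $\gamma$ such that $f_\delta\in W^\gamma$ for stationarily many $\delta>\gamma$. These functions agree on $\omega^{W^\gamma}$, so by elementarity they are all equal. Their common value is $f$, and hence $f\in W$.
\end{proof}

\begin{thm}\label{B}
Statement {\rm(B)} holds.
\end{thm}

\begin{proof}
Take $W$ from Theorem \ref{W}, and let $U$ be given by Lemma \ref{realize} for $M^W$. Isomorphisms of finite ultraproducts are internal, so suppose that the two ultraproducts in (B) are infinite. By (W6), $F=[n\mapsto F_n]_D$ and $F'=[n\mapsto F'_n]_D$ are large fields in $W$, and the ultraproducts modulo $U$ are $K$ and $K'$.

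Let $\Phi:K\to K'$ be an isomorphism and $a\in K$. In $W$, let $\Gamma$ be the countable field generated by $F^{M_0}$ and $a$. By Lemma \ref{countable}, $\theta=\Phi\res\Gamma$ is in $W$. It satisfies the hypothesis of Theorem \ref{M}(b) there, as witnessed by $z=\Phi^{-1}z'$. So $\theta$ extends to an embedding $\sigma:F\to F'$ in $M^W$.

Such an embedding is determined by its value $\Phi g$ at the primitive root $g$. Hence $\sigma$ does not depend on $a$, and $\Phi=\sigma$. As a subset of $F\times F'$, the element $\sigma$ lies in the bounded part of $M^W$. It is therefore an element of $\HF^{\omega\times\omega}/U$, and by \L o\'s's theorem it is an ultraproduct of isomorphisms.
\end{proof}

The passage from fields to symmetric groups in the final corollary follows the idea of \cite{LT}.

\begin{cor}\label{sym}
Let $p_n$ be the $n$th prime and let $U$ be as in {\rm(B)}. Then the field $K=\prod_{(n,m)}\mathbb F_{p_n}/U$ is rigid, and every automorphism of $G=\prod_{(n,m)}\operatorname{Sym}(\mathbb F_{p_n})/U$ is inner.
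\end{cor}

\begin{proof}
Prime fields are rigid, so $K$ is rigid by (B). The group $G$ acts faithfully on $K$ and contains all transpositions of $K$. These are exactly the involutions in $G$ whose product with each conjugate has order at most $3$. The points of $K$ correspond to the maximal infinite sets of pairwise noncommuting transpositions. Hence every automorphism of $G$ is conjugation by a permutation $\Phi$ of $K$.

Let $\tau(x)=x+1$. The conjugates of $\tau$ in $G$ are the elements that leave invariant no fixed-point set of an element of $G$, other than $\emptyset$ and $K$. Conjugation by $\Phi$ preserves this property. After composing $\Phi$ with an element of $G$, we may thus assume that $\Phi$ commutes with $\tau$ and fixes $0$. Then it also fixes $1$.

The centralizer of $\tau$ in $G$ is the group of translations. Since $\Phi$ normalizes this group, $\Phi$ is additive. The elements of $G$ that fix $0$ and normalize the translations are the maps $x\mapsto ax$ with $a\neq0$. So $\Phi$ conjugates multiplication by $a$ to multiplication by $\Phi a$. Thus $\Phi$ is a field automorphism of $K$, and it is the identity.
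\end{proof}

If CH fails, then Theorem \ref{A} refutes (2), because the theory of infinite pseudofinite linear orders is unstable. It also refutes (3), because pseudofinite fields are unstable by \eqref{weil}. Corollary \ref{sym} refutes (4) and (5). Theorem \ref{main} is proved.

\end{document}
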